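\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathfrak F}
\newcommand{\g}{\mathfrak g}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tD}{\widetilde D}
\newcommand{\tb}{\widetilde\beta}

\title{Non-formality of prefactorization algebras by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M70, 17B63, 81T45}

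\begin{document}

\begin{abstract}
Emprin and Takeda showed that the cohomology of a locally constant prefactorization algebra on $\R^m$, $m\geqslant2$, whose lower obstruction classes vanish carries a Poisson bracket that is determined by the $m$-th class and obstructs formality. We give an elementary proof. The bracket is defined by descent on the cubical lattice, and each Poisson identity is the boundary of one cubical chain. The vanishing hypothesis is needed only to express the bracket through the obstruction class. We also recover their non-formality results for factorization envelopes and free theories.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent A prefactorization algebra $\F$ on $\R^m$ provides a complex of observables on each disk and a way of multiplying observables on disjoint disks \cite{CG17}. When $\F$ is locally constant, all these complexes have the same cohomology $H$, which is a commutative algebra for $m\geqslant2$. One calls $\F$ \emph{formal} if a zigzag of quasi-isomorphisms joins it to its cohomology. The failure of formality is measured by successive classes $\vartheta_2,\vartheta_3,\ldots$, read off from a minimal model \cite{Emp25}.

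\medskip

\noindent For $m=2$, Bruinsma, Schenkel and Vicedo \cite{BSV24} found inside $\vartheta_2$ a Poisson bracket on $H$. Emprin and Takeda \cite[Proposition~3.12 and Theorem~3.13]{ET26} treated all $m\geqslant2$: if $\vartheta_2=\cdots=\vartheta_{m-1}=0$, then $\vartheta_m$ determines a Poisson bracket $L^{(m)}$ of degree $1-m$, and $L^{(m)}\neq0$ rules out formality. Their proof takes place inside the minimal model. It normalizes operadic cochains, relates trees to the homology of configuration spaces, and draws the Jacobi identity from the Maurer--Cartan equation in weight $2m$. This raises a question: \textit{how much of the theorem can be seen in $\F$ itself?}

\medskip

\noindent We show that the bracket, its identities and the non-formality criterion can all be obtained without a minimal model. The link with $\vartheta_m$ then follows by evaluating one equation on linear trees.

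\begin{introtheorem}[Proposition~\ref{prop:bracket}, Theorems~\ref{thm:poisson} and~\ref{thm:comparison}]
Let $m\geqslant2$, let $\F$ be any locally constant prefactorization algebra on $\R^m$, and let $H$ be the cohomology of $\F(\R^m)$.
\begin{enumerate}
\item The algebra $H$ has a natural Poisson bracket $L$ of degree $1-m$.
\item If $L\neq0$, then $\F$ is not formal.
\item If $\vartheta_2=\cdots=\vartheta_{m-1}=0$, then $L$ is the image of $\vartheta_m$ under an explicit linear map.
\item The operation $L^{(m)}$ of \cite{ET26} equals $(-1)^{(m-1)(m-2)/2}L$, whichever positively oriented configuration of disks is used to define it.
\end{enumerate}
\end{introtheorem}

\paragraph{\bf Descent and earlier work}
We spread a class $a\in H$ over the cubes $\sigma$ of a lattice, as observables $u(\sigma)$ with $du(\sigma)=u(\partial\sigma)$. The bracket of $a$ and $b$ is the product of $u(\partial B)$ with a representative of $b$ placed inside a box $B$. This is a discrete form of Witten's descent \cite{Wit88} and of the secondary product of Beem, Ben-Zvi, Bullimore, Dimofte and Neitzke \cite[Section~3]{BBBDN20}. The idea of proving the Poisson identities by splitting a large sphere into small ones is taken from the latter work. The same description of the bracket is used for Chern--Simons observables in \cite{CFG26}. The existence of a Poisson bracket on $H$ also follows from Lurie's comparison with $\mathbb E_m$-algebras \cite[Theorem~5.4.5.9]{Lur17} and Cohen's computation \cite{Coh76}. We use neither result, and they do not address (3) or (4).

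\medskip

\noindent Our contribution is the proof. It rests on a single lemma of acyclic carrier type (Lemma~\ref{lem:descent}), which builds descents from local constancy alone and compares any two of them. Parts (1) and (2) are proved from the definitions. For (3) and (4) we use in addition the formalism of minimal models and the classical covering lemma, both of which are already needed to define $L^{(m)}$. No result proved in \cite{ET26} is used.

\bigskip

\paragraph{\bf Factorization envelopes and free theories}
For the examples of \cite{ET26}, a descent can be written down directly. Section~\ref{sec:examples}, which is not needed for the theorem above, uses this to reprove their formality criteria.

\bigskip

\paragraph{\bf AI use statement} This paper was written by an AI system.

\section{Minimal models and obstruction classes}\label{sec:models}

\noindent This section only fixes notation. We work over a field of characteristic zero, with $m\geqslant2$. Tensor products of maps follow the Koszul rule, and $\tau$ is the braiding.

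\subsection{Prefactorization algebras}
A \emph{disk} is an open subset of $\R^m$ diffeomorphic to $\R^m$. The colored operad $\cP$ has one operation $\iota^D_{(D_1,\ldots,D_n)}$ for each tuple of pairwise disjoint disks in a disk $D$, and a \emph{prefactorization algebra} $(\F,\alpha)$ is a $\cP$-algebra in cochain complexes. We write $x_1\cdots x_n$ for the product of elements $x_i\in\F(D_i)$, and we omit the maps $\F(D)\to\F(D')$ induced by inclusions.

Throughout, $\F$ is \emph{locally constant}: these maps are quasi-isomorphisms. A cocycle $x\in\F(D)$ thus has a class $[x]$ in $H\coloneqq H^\bullet(\F(\R^m))$, and $x$ is exact in $\F(D)$ if and only if $[x]=0$. The product $\mu([x]\otimes[y])=[x\cdot y]$ is unchanged when the two disks shrink. Since the space of pairs of distinct points of $\R^m$ is connected, it does not depend on the disks. It makes $H$ a unital graded commutative algebra \cite[Proposition~3.5]{BSV24}.

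\subsection{Minimal models}
The following is used only in Subsection~\ref{sub:comparison}. We follow the conventions of \cite[Section~2]{ET26}; see also \cite[Chapter~10]{LV12}.

The bar construction $B\cP$ is spanned by trees decorated by non-identity operations, and the \emph{weight} of a tree is its number of vertices. Let $\g_H=\operatorname{Hom}(\overline{B\cP},\operatorname{End}_H)$ be the convolution algebra of the constant family $H$. We also write $\mu\in\g_H$ for the induced strict structure, in which unary operations act as the identity. The twisted complex $\g_H^\mu$ has a differential $\partial_\mu$ that raises weight by one. In degree zero it is
\begin{equation}\label{eq:twisted}
\partial_\mu\chi=\mu\star\chi-(\chi d_{B\cP}+\chi\star\mu) \ .
\end{equation}
A \emph{minimal model} is a Maurer--Cartan element $\beta\in\g_H$ with weight-one part $\beta^{(1)}=\mu$, together with an $\infty$-morphism $f\colon(H,\beta)\rightsquigarrow(\F,\alpha)$ such that $[f^{(0)}a]=a$ at every disk. Thus $f$ has degree zero and
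\begin{equation}\label{eq:morphism}
df=f d_{B\cP}+f\star\beta-\alpha\circledcirc f \ .
\end{equation}
Homotopy transfer produces minimal models. The hypothesis $\vartheta_2=\cdots=\vartheta_{m-1}=0$ provides one with $\beta^{(r)}=0$ for $2\leqslant r<m$, and then $\vartheta_m=[\beta^{(m)}]\in H^1(\g_H^\mu)$; see \cite{Emp25}.

We only evaluate these formulas on \emph{linear} trees $T=t(v_1,\ldots,v_r)$, where $v_1$ is the root and $v_{i+1}$ is grafted on the first input of $v_i$. For $g$ of degree zero,
\begin{align*}
(g\,d_{B\cP})(T)&=\textstyle\sum_{i=1}^{r-1}(-1)^{i-1}g\bigl(t(v_1,\ldots,v_i\circ_1v_{i+1},\ldots,v_r)\bigr) \ ,\\
(g\star\beta)(T)&=\textstyle\sum_{i=0}^{r-1}(-1)^{i}g\bigl(t(v_1,\ldots,v_i)\bigr)\circ_1\beta\bigl(t(v_{i+1},\ldots,v_r)\bigr) \ ,\\
(\mu\star\chi)(T)&=\mu(v_1)\circ_1\chi\bigl(t(v_2,\ldots,v_r)\bigr) \ ,\\
(\alpha\circledcirc f)(T)&=\alpha(v_1)\circ\bigl(f(t(v_2,\ldots,v_r))\otimes f^{(0)}\otimes\cdots\otimes f^{(0)}\bigr) \ .
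\end{align*}
The term $i=0$ involves the weight-zero part of $g$, so it is absent for $g\in\g_H$.

\section{The bracket of a locally constant prefactorization algebra}

\noindent We construct descents, use them to define the bracket, prove the Poisson identities, and finally compare the bracket with $\vartheta_m$.

\subsection{Descents}

\begin{definition}[Carriers and descents]
A \emph{carrier} is a contractible regular cell complex $K$ with a disk $U_\sigma$ for each cell $\sigma$, such that $U_{\sigma'}\subseteq U_\sigma$ whenever $\sigma'$ is a face of $\sigma$. Orient the cells. A \emph{descent} of a homogeneous class $a\in H$ is a family of elements $u(\sigma)\in\F(U_\sigma)$ of degree $|a|-\dim\sigma$, extended linearly to chains, such that
\[
du(\sigma)=u(\partial\sigma)\ \text{ in }\F(U_\sigma) \ ,\qquad [u(v)]=a\ \text{ for every vertex }v \ .
\]
A \emph{truncated descent} is such a family defined only for $\dim\sigma\leqslant m-1$.
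\end{definition}

\noindent A chain $c=\sum c_\sigma\sigma$ \emph{avoids} a disk $E$ if $U_\sigma\cap E=\varnothing$ whenever $c_\sigma\neq0$. For $y\in\F(E)$ we then multiply cell by cell:
\[
u(c)\cdot y\coloneqq\textstyle\sum c_\sigma\,u(\sigma)\cdot y\ \in\F(\R^m) \ .
\]
This depends on the family $u$, and not only on the element $u(c)\in\F(\R^m)$. If $y$ is closed, then
\begin{equation}\label{eq:stokes}
d\bigl(u(c)\cdot y\bigr)=u(\partial c)\cdot y \ .
\end{equation}

\begin{lemma}\label{lem:descent}
Fix a carrier $K$ and a homogeneous class $a\in H$.
\begin{enumerate}
\item The class $a$ has a descent.
\item Let $z$ be an $(m-1)$-cycle avoiding a disk $E$, and let $y\in\F(E)$ be closed. The class
\[
[u(z)\cdot y]-[u(z)]\,[y]
\]
is the same for all truncated descents $u$ of $a$. If $u$ is a descent, then $[u(z)]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a cochain map $p\colon\F(\R^m)\to H$ inducing the identity. As in \cite[Lemma~3.6]{BSV24}, we use it on every $\F(D)$. There it is a surjective quasi-isomorphism, so its kernel is acyclic. Choose cocycles $u(v)$ representing $a$, and construct $u(\sigma)\in\ker p$ by induction on $\dim\sigma\geqslant1$. The element $u(\partial\sigma)\in\F(U_\sigma)$ is closed and lies in $\ker p$; for an edge, this is because $a-a=0$. So it has a primitive $u(\sigma)$ in $\ker p$.

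\medskip

\noindent (2) The last claim holds because $z$ bounds in $K$. For the first, by linearity it suffices to show that the expression vanishes when $[u(v)]=0$ at all vertices. For any family $h(\sigma)\in\F(U_\sigma)$ of degree $|a|-\dim\sigma-1$, we may subtract $dh(\sigma)+h(\partial\sigma)$ from $u(\sigma)$. The result is again a truncated descent, and $u(z)\cdot y$ and $u(z)$ change by the exact elements $d(h(z)\cdot y)$ and $dh(z)$.

Suppose that $u$ vanishes in dimensions less than $k$, where $0\leqslant k\leqslant m-2$. Then $u(\sigma)$ is closed for each $k$-cell. The descent equation on $(k+1)$-cells shows that $\sigma\mapsto[u(\sigma)]$ is a $k$-cocycle on $K$ with values in $H$. It is zero if $k=0$, and it is a coboundary if $k>0$, as $K$ is contractible. Hence there are cocycles $h(\sigma')$ on the $(k-1)$-cells with $[u(\sigma)]=[h(\partial\sigma)]$ for all $k$-cells $\sigma$. By local constancy, $u(\sigma)-h(\partial\sigma)=dh(\sigma)$ for some $h(\sigma)\in\F(U_\sigma)$. Put $h=0$ elsewhere and subtract. Now $u$ vanishes in dimensions at most $k$.

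We may therefore assume that $u$ vanishes below dimension $m-1$. Then every $u(\sigma)$ is closed, and $[u(\sigma)\cdot y]=[u(\sigma)]\,[y]$ for each cell of $z$, by definition of the product on $H$.
\end{proof}

\subsection{The bracket and non-formality}
Cut $\R^m$ into closed unit cubes with vertices in $\mathbb Z^m$, and give the $m$-cubes the standard orientation. For $r\geqslant\frac12$, the \emph{cubical carrier of radius $r$} attaches to a cube $\sigma$ its open $r$-neighborhood $U^r_\sigma$ for the sup norm.

An $m$-chain $B$ \emph{surrounds} a bounded disk $E$ if every $m$-cube $Q$ with $U^r_Q\cap E\neq\varnothing$ has coefficient one in $B$. Then $\partial B$ avoids $E$: if $U^r_\sigma$ meets $E$ for an $(m-1)$-cube $\sigma$, the two $m$-cubes adjacent to $\sigma$ give opposite contributions.

\begin{definition}[The bracket]
For homogeneous $a,b\in H$, choose a cubical descent $u$ of $a$ of any radius, a bounded disk $E$, a cocycle $y\in\F(E)$ representing $b$, and a chain $B$ surrounding $E$. Set
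\[
L(a\otimes b)\coloneqq[u(\partial B)\cdot y] \ .
\]
\end{definition}

\begin{proposition}\label{prop:bracket}
This defines a linear map $L\colon H\otimes H\to H$ of degree $1-m$, independent of all choices and natural in $\F$. If $\F$ is formal, then $L=0$.
\end{proposition}

\begin{proof}
The difference of two chains surrounding $E$ avoids $E$, so $B$ is irrelevant by \eqref{eq:stokes}. For large $B$, enlarging $r$ or $E$ does not change the cocycle $u(\partial B)\cdot y$. We may thus compare two sets of choices with the same $r$, $E$ and $B$. Changing $y$ by $dy'$ adds $\pm d(u(\partial B)\cdot y')$, and $u$ is irrelevant by Lemma~\ref{lem:descent}. Bilinearity follows. Morphisms preserve descents and products, which gives naturality.

If $\F$ has zero differential, there is a descent that vanishes on all cubes of positive dimension, so $L=0$ because $m-1>0$. Every term of a zigzag of quasi-isomorphisms starting at $\F$ is locally constant. By naturality, $L=0$ whenever $\F$ is formal.
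\end{proof}

\subsection{The Poisson identities}
Write $U_\sigma=U^{1/2}_\sigma$, so that disjoint cubes have disjoint disks. Choosing descents for a basis of $H$ gives maps $\rho(\sigma)\colon H\to\F(U_\sigma)$ of degree $-\dim\sigma$. Let $C$ be the complex of cubical chains, and let $X_n\subset C^{\otimes n}$ be the subcomplex spanned by tuples of pairwise disjoint cubes. (It is the chain complex of a discretized configuration space as in \cite{Abr00}, but we will not need its homology.)

Let $\rho(\sigma_1\otimes\cdots\otimes\sigma_n)$ be the map $\rho(\sigma_1)\otimes\cdots\otimes\rho(\sigma_n)$ followed by the product. For $x\in X_n$ we have $d\rho(x)=\rho(\partial x)$, with values in $\F(D)$ for any disk $D$ containing the $U_\sigma$ of all cubes in $x$. A cycle $x\in X_n$ therefore induces an operation
\[
\langle x\rangle\colon H^{\otimes n}\to H \ ,
\]
which vanishes if $x$ bounds in $X_n$. Permuting the factors of $x$, with Koszul signs, permutes the inputs of $\langle x\rangle$.

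Let $o$ be the origin, let $B_k$ be the sum of the $m$-cubes in $[-k,k]^m$, and put $S_k=\partial B_k$. Let $N(\sigma)$ be the sum of the $m$-cubes that meet $\sigma$, so that $N(o)=B_1$. By definition of $L$, for every vertex $v$ and every $k\geqslant1$,
\begin{equation}\label{eq:rules}
\langle\partial N(v)\otimes v\rangle=\langle S_k\otimes o\rangle=L \ ,\qquad
\langle S_{k+1}\otimes x\rangle=L(\id\otimes\langle x\rangle) \ ,
\end{equation}
where $x$ is any cycle made of cubes in $[-k,k]^m$. For the last equality, note that $\rho(x)$ takes values in the cocycles of $\F\bigl((-k-\frac12,k+\frac12)^m\bigr)$, and that $B_{k+1}$ surrounds this disk.

\begin{theorem}\label{thm:poisson}
Let $\gamma$ be the braiding $a\otimes b\otimes c\mapsto\pm\,c\otimes a\otimes b$. Then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $L\tau=(-1)^mL$,
\item $L(\id\otimes\mu)=\mu(L\otimes\id)+\mu(\id\otimes L)(\tau\otimes\id)$,
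\item $L(\id\otimes L)(\id+\gamma+\gamma^2)=0$.
\end{enumerate}
In other words, $L$ is a Poisson bracket of degree $1-m$ on $H$.
\end{theorem}

\begin{proof}
\textit{Symmetry.} Consider first the lattice on a line, with edges $e_-=[-1,0]$ and $e_+=[0,1]$, and put $e=e_-+e_+$. In $C^{\otimes2}/X_2$, the chains $e\otimes o$ and $o\otimes e$ are cycles and
\[
\partial(e_-\otimes e_+-e_+\otimes e_-)=e\otimes o+o\otimes e \ .
\]
Two cubes of $\R^m$ meet if and only if they meet in each coordinate. So the complex $C^{\otimes2}/X_2$ for $\R^m$ is the $m$-th tensor power of the one for the line, with $B_1\otimes o=(e\otimes o)^{\otimes m}$ and $o\otimes B_1=(o\otimes e)^{\otimes m}$. Hence $B_1\otimes o-(-1)^m\,o\otimes B_1$ differs from a boundary by some $x\in X_2$. Then $\partial x=S_1\otimes o-(-1)^m\,o\otimes S_1$, which gives $L=(-1)^mL\tau$.

\medskip

\noindent\textit{Leibniz rule.} Let $w=(3,0,\ldots,0)$. The chain $\bigl(B_4-N(o)-N(w)\bigr)\otimes o\otimes w$ lies in $X_3$. Taking its boundary gives
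\[
\langle S_4\otimes o\otimes w\rangle=\langle\partial N(o)\otimes o\otimes w\rangle+\langle\partial N(w)\otimes o\otimes w\rangle \ .
\]
The left side is $L(\id\otimes\mu)$ by \eqref{eq:rules}. The map $\rho(\partial N(o)\otimes o)$ takes values in cocycles on a disk disjoint from $U_w$, so the first term on the right is $\mu(L\otimes\id)$. Likewise the second is $\langle o\otimes\partial N(w)\otimes w\rangle(\tau\otimes\id)=\mu(\id\otimes L)(\tau\otimes\id)$.

\medskip

\noindent\textit{Jacobi identity.} We first build a descent of $L(a\otimes b)$. Define linear maps $\psi,\phi\colon C\to C^{\otimes2}$ by $\psi(\sigma)=N(\sigma)\otimes\sigma$ and $\phi=\partial\psi-(-1)^m\psi\partial$. Then $\partial\phi=(-1)^{m-1}\phi\partial$. With $[\sigma:\sigma']$ the incidence numbers,
\[
\phi(\sigma)=\partial N(\sigma)\otimes\sigma+(-1)^m\sum_{\sigma'}[\sigma:\sigma']\,\bigl(N(\sigma)-N(\sigma')\bigr)\otimes\sigma' \ .
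\]
This lies in $X_2$, because $\partial N(\sigma)$ misses $\sigma$ and $N(\sigma)-N(\sigma')$ misses $\sigma'$. All its cubes have their disks inside $U^2_\sigma$, and $\phi(v)=\partial N(v)\otimes v$ on a vertex. Therefore
\[
u(\sigma)=(-1)^{(m-1)\dim\sigma}\rho(\phi(\sigma))(a\otimes b)
\]
is a cubical descent of $L(a\otimes b)$ of radius $2$. For this radius $B_3$ surrounds $U_o$. Computing $L(L(a\otimes b)\otimes c)$ with this descent gives
\[
\langle\phi(S_3)\otimes o\rangle=(-1)^{m-1}L(L\otimes\id) \ .
\]

Now consider the chain
\[
(B_4-B_1)\otimes S_3\otimes o-\psi(S_3)\otimes o \ .
\]
It is a signed sum of terms $\bigl(B_4-N(o)-N(\sigma)\bigr)\otimes\sigma\otimes o$ with $\sigma$ in $S_3$, so it lies in $X_3$. Since $\partial\psi(S_3)=\phi(S_3)$, taking its boundary gives
\[
\langle S_4\otimes S_3\otimes o\rangle=\langle S_1\otimes S_3\otimes o\rangle+\langle\phi(S_3)\otimes o\rangle \ .
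\]
Put $J=L(\id\otimes L)$. By \eqref{eq:rules}, both $S_4\otimes S_3\otimes o$ and $S_3\otimes S_1\otimes o$ induce $J$. Exchanging two spheres costs the sign $(-1)^{m-1}$, so the relation reads
\[
J=(-1)^{m-1}J(\tau\otimes\id)+(-1)^{m-1}L(L\otimes\id) \ .
\]
By (i), we have $J(\tau\otimes\id)=(-1)^mJ\gamma^2$ and $L(L\otimes\id)=(-1)^mJ\gamma$. This proves (iii).
\end{proof}

\subsection{Comparison with the obstruction class}\label{sub:comparison}
Let $\cN$ be the nerve of the poset of all disks, with simplices $\sigma=[D_0\subsetneq\cdots\subsetneq D_k]$. It is a cone with apex $\R^m$, so $U_\sigma=D_k$ makes it a carrier. For an open set $O$, let $\cN(O)$ be the subcomplex of disks contained in $O$.

We use the \emph{covering lemma}: realizing each simplex inside its largest disk, compatibly with faces, induces an isomorphism $H_\bullet(\cN(O))\cong H_\bullet(O)$. This is \cite[Theorem~A.3.1]{Lur17}, or \cite[Section~4]{DI04}, applied to a basis of contractible open sets.

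As in \cite{ET26}, let $\tD\subset D$ be the images of the open balls of radii $1$ and $2$ under a smooth embedding of the closed ball of radius $2$. A \emph{linking cycle} is an $(m-1)$-cycle $z$ of $\cN(D\setminus\overline{\tD})$ that corresponds to an outward-oriented sphere around $\tD$. Fix one.

\begin{lemma}\label{lem:linking}
For every truncated descent $u$ of $a$ on $\cN$ and every cocycle $y\in\F(\tD)$ representing $b$,
\[
L(a\otimes b)=[u(z)\cdot y]-[u(z)]\,b \ .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:descent}, we may assume that $u$ is a descent, and the last term is then zero. Subdivide the cubical lattice barycentrically, and send a flag of cubes $\sigma_0\subset\cdots\subset\sigma_k$ to $[U_{\sigma_0}\subsetneq\cdots\subsetneq U_{\sigma_k}]$. This gives a chain map $\sd$ from $C$ to the chains of $\cN$, and $u\circ\sd$ is a cubical descent of $a$. So $L(a\otimes b)=[u(\sd S_k)\cdot y]$ for large $k$. In $O=\R^m\setminus\overline{\tD}$, both $\sd S_k$ and $z$ correspond to the outward-oriented sphere around $\tD$. By the covering lemma their difference bounds in $\cN(O)$, and we conclude by \eqref{eq:stokes}.
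\end{proof}

\noindent To a simplex $\sigma=[D_0\subsetneq\cdots\subsetneq D_k]$ attach the \emph{unary tree}
\[
I\sigma=t\bigl(\iota^{D_k}_{D_{k-1}},\ldots,\iota^{D_1}_{D_0}\bigr) \ ,
\]
which has weight $k$. If $D_k\subset D\setminus\overline{\tD}$, let $T_1\sigma$ and $T_2\sigma$ be the trees obtained from $I\sigma$ by adding the root $\iota^D_{D_k}$ and $\iota^D_{(D_k,\tD)}$, respectively. Extend these notations linearly. For $g\in\g_H$, set
\[
\Lambda_z(g)\coloneqq g(T_2z)-\mu\bigl(g(T_1z)\otimes\id\bigr)\colon H\otimes H\to H \ .
\]
This depends only on $g^{(m)}$. The trees $T_2\sigma$ are those of \cite{ET26}. The second term is modeled on the formula for the improved transfer in \cite[(3.18)]{BSV24}, and it removes the need to normalize cochains.

The operation $L^{(m)}$ is defined in \cite[Definition~3.10]{ET26} as $\tb(T_2z_{\mathcal C})$. Here $z_{\mathcal C}$ is the linking cycle of a positively oriented cross-polytope configuration $\mathcal C$. The structure $\tb$ is transferred along a strong deformation retract $(\tilde\imath,\tilde p,\tilde h)$ whose projections $\tilde p_D$ commute with disk inclusions.

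\begin{theorem}\label{thm:comparison}
Put $\epsilon=(-1)^{(m-1)(m-2)/2}$.
\begin{enumerate}
\item The map $\Lambda_z$ vanishes on coboundaries of degree one, so it is defined on $H^1(\g_H^\mu)$.
\item If a minimal model $\beta$ vanishes on unary trees of weights $2,\ldots,m-1$, then $\Lambda_z(\beta)=\epsilon L$.
\item If $\vartheta_2=\cdots=\vartheta_{m-1}=0$, then $\Lambda_z(\vartheta_m)=\epsilon L$. In particular, $L\neq0$ implies $\vartheta_m\neq0$.
\item We have $L^{(m)}=\epsilon L$ for all choices of $D$, $\tD$ and $\mathcal C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\sigma$ have dimension $k\geqslant1$, let $j\in\{1,2\}$, and let $g$ have degree zero. In $T_j\sigma$, contracting the $i$-th edge from the root deletes $D_{k+1-i}$, with sign $(-1)^{i-1}$. Cutting off the last vertex deletes $D_0$, with sign $(-1)^k$. Hence
\begin{equation}\label{eq:faces}
(g\,d_{B\cP}+g\star\mu)(T_j\sigma)=(-1)^kg(T_j\partial\sigma) \ ,
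\end{equation}
and these terms cancel when summed over the cycle $z$.

\medskip

\noindent (1) By \eqref{eq:twisted} and \eqref{eq:faces}, for $\chi$ of degree zero,
\[
(\partial_\mu\chi)(T_1z)=\chi(Iz) \ ,\qquad(\partial_\mu\chi)(T_2z)=\mu\bigl(\chi(Iz)\otimes\id\bigr) \ .
\]
Thus $\Lambda_z(\partial_\mu\chi)=0$.

\medskip

\noindent (2) Evaluate \eqref{eq:morphism} on $I\sigma$, where $1\leqslant k=\dim\sigma\leqslant m-1$. By hypothesis, only $\beta^{(1)}=\mu$ contributes to $f\star\beta$. This term deletes $D_0$, with sign $(-1)^{k-1}$. The $i$-th contraction deletes $D_{k-i}$, with sign $(-1)^{i-1}$. The term $-\alpha\circledcirc f$ deletes $D_k$, with sign $-1$. So $df(I\sigma)=(-1)^{k-1}f(I\partial\sigma)$, which says that
\[
u(\sigma)=(-1)^{k(k-1)/2}f(I\sigma)(a) \ ,\qquad 0\leqslant k=\dim\sigma\leqslant m-1 \ ,
\]
is a truncated descent of $a$ on $\cN$.

Next evaluate \eqref{eq:morphism} on $T_jz$. The only terms of $f\star\beta$ that remain are $f\star\mu$ and $f^{(0)}\beta(T_jz)$. By \eqref{eq:faces}, the element $f^{(0)}\beta(T_jz)-(\alpha\circledcirc f)(T_jz)$ is equal to $df(T_jz)$. Passing to cohomology, with $y=f^{(0)}b\in\F(\tD)$, we get
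\[
\beta(T_1z)(a)=\epsilon\,[u(z)] \ ,\qquad\beta(T_2z)(a\otimes b)=\epsilon\,[u(z)\cdot y] \ .
\]
Lemma~\ref{lem:linking} now gives $\Lambda_z(\beta)=\epsilon L$.

\medskip

\noindent (3) Apply (1) and (2) to any minimal model with $\beta^{(r)}=0$ for $2\leqslant r<m$.

\medskip

\noindent (4) On $I\sigma$ with $k=\dim\sigma\geqslant2$, the transfer formula for $\tb$ begins with $\tilde p_{D_k}\tilde h_{D_{k-1}}=\tilde p_{D_{k-1}}\tilde h_{D_{k-1}}=0$. So $\tb$ satisfies the hypothesis of (2), and also $\tb(T_1z_{\mathcal C})=0$. Hence $L^{(m)}=\Lambda_{z_{\mathcal C}}(\tb)=\epsilon L$.
\end{proof}

\noindent The identities of Theorem~\ref{thm:poisson} are unchanged when $L$ is replaced by $-L$. So they hold for $L^{(m)}$, and the theorem of the introduction is proved.

\section{Factorization envelopes and symmetric pairings}\label{sec:examples}

\noindent The examples of \cite[Sections~4 and~5]{ET26} have the form
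\[
\F_V(D)=\bigl(\Sym(V\otimes\Omega^\bullet_c(D)),\ d_{\mathrm{lin}}+\delta\bigr) \ ,
\]
where $V$ is a real or complex cochain complex and products are taken in the symmetric algebra. There are two cases.
\begin{enumerate}[label=(\alph*)]
\item For the envelope of an uncurved $L_\infty$-algebra $\g$, we have $V=\g[1]$, and $\delta$ is the Chevalley--Eilenberg differential of the operations $\ell_k$ with $k\geqslant2$.
\item For a closed symmetric pairing $B_V\colon V\otimes V\to\R[m+1]$, we adjoin a variable $\hbar$, and $\delta$ contracts two generators $v\otimes\xi$ and $w\otimes\eta$ to $\pm\hbar B_V(v,w)\int\xi\wedge\eta$.
\end{enumerate}
In both cases $\delta$ lowers the symmetric degree, and it kills generators as well as monomials in top-degree forms. Let $W=H^\bullet(V)$. Choose representatives $W\to V$ and a form $\omega\in\Omega^m_c(D)$ of integral one. They give a cochain map $\Sym(W[-m])\to\F_V(D)$, with $\hbar$ adjoined in case (b). Filtering by symmetric degree shows that it is a quasi-isomorphism. The same $\omega$ serves for every larger disk, so $\F_V$ is locally constant. For closed $v\in V$, write $\bar v=[v\otimes\omega]$.

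\begin{proposition}\label{prop:examples}
For closed homogeneous $v,w\in V$, the bracket $L(\bar v\otimes\bar w)$ is $\pm\overline{\ell_2(v,w)}$ in case \textup{(a)} and $\pm\hbar B_V(v,w)$ in case \textup{(b)}.
\end{proposition}

\begin{proof}
On the line, let $P(n)$ be a compactly supported $1$-form of integral one on $(n-\frac12,n+\frac12)$. Let $P([n,n+1])$ be the compactly supported primitive of $P(n+1)-P(n)$. Then $P(e_-+e_+)=-1$ on $(-\frac12,\frac12)$. Exterior products of these forms, with Koszul signs, give $P(\sigma)\in\Omega_c^{m-\dim\sigma}(U_\sigma)$ such that $dP(\sigma)=P(\partial\sigma)$, the forms on vertices have integral one, and $P(B_1)=\pm1$ on $U_o$.

So $u(\sigma)=(-1)^{|v|\dim\sigma}v\otimes P(\sigma)$ is a descent of $\bar v$. Let $y=w\otimes P(o)$. The differential of the quadratic element $u(B_1)\,y$ is $u(S_1)\cdot y+\delta(u(B_1)\,y)$. Hence $L(\bar v\otimes\bar w)=-[\delta(u(B_1)\,y)]$, and $P(B_1)\wedge P(o)=\pm P(o)$ gives the result.
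\end{proof}

\begin{corollary}[{\cite{ET26}}]
Let $m\geqslant2$.
\begin{enumerate}
\item The envelope of an uncurved $L_\infty$-algebra $\g$ is not formal if $\ell_2$ induces a nonzero bracket on $H^\bullet(\g)$.
\item Let $\g$ be a Lie algebra in degree zero and $M$ a nonempty closed manifold, possibly a point. The envelope of $\g\otimes\Omega^\bullet(M)$ is formal exactly when $\g$ is abelian.
\item In case \textup{(b)}, $\F_V$ is formal exactly when $B_V$ induces the zero pairing on $W$.
\end{enumerate}
\end{corollary}

\begin{proof}
The non-formality statements follow from Propositions~\ref{prop:bracket} and~\ref{prop:examples}, using $H^0(M)\neq0$ in (2). Conversely, suppose that $\delta=0$. A quasi-isomorphism $V\to W$ and integration of forms then give a quasi-isomorphism from $\F_V$ to a constant prefactorization algebra with zero differential, so $\F_V$ is formal. This settles (2). For (3) we reduce to $W$, as in \cite{ET26}. A choice of representatives $W\to V$ preserves the pairings, so it induces a quasi-isomorphism $\F_W\to\F_V$. If the induced pairing is zero, then $\delta=0$ on $\F_W$.
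\end{proof}

\begin{thebibliography}{BBBDN20}

\bibitem[Abr00]{Abr00} A.~Abrams, \emph{Configuration spaces and braid groups of graphs}, Ph.D. thesis, University of California, Berkeley, 2000.

\bibitem[BBBDN20]{BBBDN20} C.~Beem, D.~Ben-Zvi, M.~Bullimore, T.~Dimofte and A.~Neitzke, \emph{Secondary products in supersymmetric field theory}, Ann. Henri Poincar\'e 21 (2020), arXiv:1809.00009.

\bibitem[BSV24]{BSV24} S.~Bruinsma, A.~Schenkel and B.~Vicedo, \emph{Universal first-order Massey product of a prefactorization algebra}, Comm. Math. Phys. 405 (2024), arXiv:2307.04856.

\bibitem[CFG26]{CFG26} K.~Costello, J.~Francis and O.~Gwilliam, \emph{Chern--Simons factorization algebras and knot polynomials}, arXiv:2602.12412.

\bibitem[CG17]{CG17} K.~Costello and O.~Gwilliam, \emph{Factorization algebras in quantum field theory}, Vol.~1, Cambridge University Press, 2017.

\bibitem[Coh76]{Coh76} F.~R.~Cohen, \emph{The homology of $\mathcal C_{n+1}$-spaces, $n\geqslant0$}, in: The homology of iterated loop spaces, Lecture Notes in Math. 533, Springer, 1976.

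\bibitem[DI04]{DI04} D.~Dugger and D.~C.~Isaksen, \emph{Topological hypercovers and $\mathbb A^1$-realizations}, Math. Z. 246 (2004).

\bibitem[Emp25]{Emp25} C.~Emprin, \emph{Obstruction sequences to homotopy equivalences}, arXiv:2509.17895.

\bibitem[ET26]{ET26} C.~Emprin and A.~Takeda, \emph{Non-formality of prefactorization algebras}, arXiv:2611.33125.

\bibitem[Lur17]{Lur17} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[LV12]{LV12} J.-L.~Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss. 346, Springer, 2012.

\bibitem[Wit88]{Wit88} E.~Witten, \emph{Topological quantum field theory}, Comm. Math. Phys. 117 (1988).

\end{thebibliography}

\end{document}
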